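\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bu}{\mathbf u}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\by}{\mathbf y}
\newcommand{\bV}{\mathbf V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fv}{\mathfrak v}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Flutter and Finite Dimensional Attractors for a Viscous, Compressible Flow-Plate Interaction with Non-dissipative Coupling}
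\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a clamped plate that bounds a viscous compressible fluid. The fluid is linearized about an ambient flow $\kappa\bU$ and is coupled to the plate through the material derivative of the deflection. We prove that \emph{every} ambient profile which does not vanish on the plate causes flutter at high speed. For large $\kappa$ the generator has at least $c\kappa^{6/5}$ non-real unstable eigenvalues, whose growth rates are of the maximal order $\kappa^{6/5}$. No symmetry or analyticity is assumed. We then take a von K\'arm\'an plate, a solenoidal profile and the mass conserving form of the coupling. We show that there is a compact global attractor of finite dimension at \emph{every} speed, without mechanical damping. For the unloaded plate, and a profile that does not vanish on it, the dimension is at least $c\kappa^{6/5}$ for large $\kappa$.
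\end{abstract}

\section{Introduction}

A panel exposed to a fast stream of gas may draw energy from the stream and oscillate with growing amplitude. Predicting this instability, called \emph{flutter}, and describing the motion that follows it are the basic problems of aeroelasticity \cite{Bolotin,survey}. Viscosity has two competing effects here. It dissipates energy, and it also shifts the phase between the deflection of the panel and the load that the stream exerts on it.

For a viscous compressible gas \emph{at rest} in a cavity, Chueshov \cite{Chu} proved that viscosity stabilizes an undamped plate, and that nonlinear plates have finite dimensional global attractors. The aeroelastic case of a gas in motion was outside the reach of his method. Avalos, Geredeli and Webster took up that case, first with pure velocity matching at the interface \cite{AGW1}, and then with the material derivative coupling \cite{AGW2}. They proved well-posedness. Their coupling destroys the energy inequality, which leaves two questions.
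\begin{enumerate}
\item Does the non-dissipative coupling actually produce flutter, or does viscosity always prevail?
\item Does the nonlinear plate still have a finite dimensional attractor when the ambient flow is large?
\end{enumerate}

Theorem \ref{flutter} answers the first question for the model of \cite{AGW2} in its full generality. If the ambient profile is non-zero somewhere on the plate, then flutter occurs at all sufficiently high speeds, whatever the viscosity and the geometry. Theorem \ref{attractor} answers the second question affirmatively for solenoidal flows of any size, when the coupling conserves mass. The second theorem is therefore not a perturbation of a stable situation: it covers systems with arbitrarily many unstable modes.

\subsection{Notation}
Points of $\R^3$ are written $x=(x',x_3)$, and $\nabla'$ is the gradient in $x'$. The $L^2$ norm and inner product on a set $D$ are $\|\cdot\|_D$ and $(\cdot,\cdot)_D$, and we omit $D$ when it is clear. The norm of $H^r(D)$ is $\|\cdot\|_{r,D}$. Spaces are complex in Sections \ref{prelim} and \ref{proof1}, and real in the nonlinear problem. The $q$-th Schatten norm is $\|\cdot\|_{S_q}$. Fractional powers of complex numbers are principal values. Eigenvalues are counted with algebraic multiplicity.

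\section{Flow and Interface Modeling}

The geometry is that of \cite{AGW2}. The fluid fills a bounded convex domain $\cO\subset\{x_3<0\}$ with outer normal $\bn$. The plate occupies a $C^2$ domain $\Omega\subset\partial\cO\cap\{x_3=0\}$, and $S=\partial\cO\setminus\overline\Omega$ is rigid. The ambient flow is $\kappa\bU$. Here $\kappa\ge1$ is the speed, and the real profile $\bU$ satisfies
\begin{equation}\label{U}
\bU\in C^1(\overline\cO),\qquad \bU\cdot\bn=0\ \text{ on }\partial\cO,\qquad \bU|_\Omega\in C^2(\overline\Omega).
\end{equation}
All profiles admitted in \cite{AGW2} satisfy \eqref{U}. The restriction $\kappa\geq 1$ is harmless because $\bU$ can be rescaled. The viscous stress is $\sigma(\bu)=2\nu\epsilon(\bu)+\lambda(\di\bu)I$, where $\epsilon(\bu)$ is the symmetric gradient, $\nu>0$ and $\lambda\ge0$. We put
\[ \mu=2\nu+\lambda. \]

If $w$ is the deflection of the plate, the interface condition is
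\begin{equation}\label{coupling}
\bu\cdot\bn=w_t+\kappa Lw,\qquad Lw=\bU\cdot\nabla w+\beta w,
\end{equation}
for a given real $\beta\in C^1(\overline\Omega)$. The choice $\beta=0$ is the coupling of \cite{AGW2}. If one also expands $U_3(x',w)$ to first order in the impermeability condition, one gets $\beta=-\partial_3U_3$. A steady flow of constant density is solenoidal, and then $-\partial_3U_3=\di_\Omega\bU:=\partial_1U_1+\partial_2U_2$. For the nonlinear theory we will accordingly assume
\begin{equation}\label{H}
\di\bU=0\ \text{ in }\cO,\qquad \beta=\di_\Omega\bU\ \text{ on }\Omega .
\end{equation}
In this case $Lw=\di_\Omega(w\bU)$, and the system below conserves mass. It is exactly the system of \cite{AGW2} whenever $\di_\Omega\bU=0$ on $\Omega$. Examples are the swirling flows $\bU=(\partial_2\Psi,-\partial_1\Psi,0)$, with $\Psi$ smooth and supported near a point of $\Omega$.

\section{Main Flow-Structure PDE Model}

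Let $\eta>0$ be the drag coefficient. The pressure $p$, the velocity $\bu$ and the deflection $w$ solve
\begin{align}
&\left\{\begin{array}{ll}
p_t+\kappa\bU\cdot\nabla p+\di\bu=0&\text{in }\cO,\\
\bu_t+\kappa\bU\cdot\nabla\bu-\di\sigma(\bu)+\eta\bu+\nabla p=0&\text{in }\cO,\\
(\sigma(\bu)\bn-p\bn)\times\bn=0&\text{on }\partial\cO,\\
\bu\cdot\bn=0\ \text{ on }S,\qquad \bu\cdot\bn=w_t+\kappa Lw&\text{on }\Omega,
\end{array}\right.\label{fluid}\\
&\left\{\begin{array}{ll}
w_{tt}+\Delta^2w+\left(2\nu\partial_3u_3+\lambda\di\bu-p\right)\big|_\Omega=f(w)&\text{on }\Omega,\\
w=0,\quad\nabla w=0&\text{on }\partial\Omega .
\end{array}\right.\label{plate}
\end{align}
In the \emph{linear model}, $f=0$. In the \emph{von K\'arm\'an model} we assume that $\partial\Omega$ is smooth, and
\begin{equation}\label{vK}
f(w)=[w,\fv(w)+F_0]+q_0,\qquad \Delta^2\fv(w)=-[w,w],\quad \fv(w)\in H^2_0(\Omega).
\end{equation}
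Here $[w,z]=\partial_1^2w\,\partial_2^2z+\partial_2^2w\,\partial_1^2z-2\partial_1\partial_2w\,\partial_1\partial_2z$, and $F_0\in H^4(\Omega)$ and $q_0\in L^2(\Omega)$ are given loads. Neither model contains mechanical damping.

\section{Previous Literature, Present Approach, and Challenges}

For pure velocity matching and small $\di\bU$, exponential stability was proved in \cite{AG}, and a multiplier proof is given in \cite{G1}. The latter paper singles out attractors under the material derivative coupling as the next goal. For a modified version of that coupling, Geredeli proved boundedness \cite{G2} and strong stability \cite{G3} of the semigroup when the ambient field is small. Attractors for incompressible Poiseuille type flows, under restrictions on the flow, are constructed in \cite{CR}. For inviscid potential flow, an attracting set for the plate component is obtained in \cite{CLW}.

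Mathematical work on the onset of flutter has mostly relied on piston theory, see \cite{Bolotin,HM,survey}, or on travelling waves over long panels, see \cite{Ved} and its references. We know of no earlier proof of flutter for \eqref{fluid}--\eqref{plate}, and of no attractor theorem for it with a large ambient flow. The main difficulties are the following.

\begin{itemize}
\item \emph{Growing waves need not be eigenfunctions.} For large $\kappa$, a wave $e^{st+ik\cdot x'}$ on the plate creates a viscous layer, and formally
\[ s^2+|k|^4+\mu^{1/2}(i\kappa\bU\cdot k)^{3/2}=0 .\]
This suggests $|k|\sim\kappa^{3/5}$ and $|s|\sim\kappa^{6/5}$. However, the generator is highly non-normal and its coefficients vary, so such waves only locate pseudospectrum. We use them instead to compute the limit of a regularized determinant in a region free of eigenvalues. The limit has a singularity on the ray $\arg s=\pi/5$, and this forces zeros of the determinant near that ray. The use of semiclassical traces to produce eigenvalues is found in Helffer, Robert and Wang \cite{HRW}. The idea that analytic singularities of a phase space integral force many resonances is due to Sj\"ostrand \cite{Sj}.

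\item \emph{The energy input is not small.} Following \cite{AGW2}, we subtract from $\bu$ a lifting of the boundary term. This leaves an error containing $\kappa\bU\cdot\nabla w_t$, which competes with the viscous dissipation. We concentrate the lifting in a thin layer, in the spirit of Hopf's extension \cite{Hopf}. The error then carries a small factor at any speed, at the price of a lower order term that the plate nonlinearity absorbs. The pressure is controlled by the Neumann multiplier of \cite{Chu,G1}.
\end{itemize}

\section{Functional Setup and the Main Results}

The energy space is $\cH=L^2(\cO)\times\mathbf L^2(\cO)\times H_0^2(\Omega)\times L^2(\Omega)$. For $\by=[p,\bu,w,v]$ we set $\|\by\|^2=\|p\|^2+\|\bu\|^2+\|\Delta w\|^2+\|v\|^2$. Define
\begin{gather*}
\bV=\{\phi\in\mathbf H^1(\cO):\phi\cdot\bn=0\text{ on }S\},\qquad \bV_0=\{\phi\in\bV:\phi_3=0\text{ on }\Omega\},\\
\mathbf W=\big\{\{\phi,z\}\in\bV\times H_0^2(\Omega):\phi_3=z\text{ on }\Omega\big\},\\
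\fb(p,\bu;\phi)=(\kappa\bU\cdot\nabla\bu+\eta\bu,\phi)+(\sigma(\bu),\epsilon(\phi))-(p,\di\phi).
\end{gather*}
Let $\cT=\bU\cdot\nabla$, with domain $\{p\in L^2(\cO):\bU\cdot\nabla p\in L^2(\cO)\}$. By \eqref{U} the flow of $\bU$ preserves $\cO$. Hence $\cT$ generates a $C_0$-group, $C^1_c(\cO)$ is a core for it, and
\begin{equation}\label{transport}
(\cT p,q)=-(p,\cT q+q\di\bU)\qquad\text{for }p,q\in D(\cT).
\end{equation}

We say that $\by\in D(\cA_\kappa)$ and $\cA_\kappa\by=[\dot p,\dot\bu,\dot w,\dot v]\in\cH$ if $p\in D(\cT)$, $\bu\in\bV$, $v\in H_0^2(\Omega)$, and
\begin{gather}
u_3=v+\kappa Lw\ \text{ on }\Omega,\qquad \dot p=-\kappa\cT p-\di\bu,\qquad\dot w=v,\label{dom1}\\
(\dot\bu,\phi)+(\dot v,z)+\fb(p,\bu;\phi)+(\Delta w,\Delta z)=0\qquad\text{for all }\{\phi,z\}\in\mathbf W.\label{dom2}
\end{gather}
For $\beta=0$ this is the generator of \cite{AGW2}, written in weak form. It generates a $C_0$-semigroup on $\cH$ (Lemma \ref{gen}). By a solution of \eqref{fluid}--\eqref{plate} we mean a mild solution of $\by_t=\cA_\kappa\by+[0,0,0,f(w)]$.

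\begin{theorem}[Flutter]\label{flutter}
Assume \eqref{U}, and suppose that $U_*=\max_{\overline\Omega}|\bU|>0$. Put
\[ r_*=\Big(\frac58\Big)^{4/5}\Big(\frac35\Big)^{3/10}(2\nu+\lambda)^{2/5}\,U_*^{6/5}. \]
\begin{enumerate}
\item[(i)] For every $\eps>0$ there are $c,\kappa_0>0$ such that, for all $\kappa\ge\kappa_0$, the operator $\cA_\kappa$ has at least $c\kappa^{6/5}$ eigenvalues $s$ with
\[ \Big|\arg s-\frac\pi5\Big|<\eps,\qquad |s|>(r_*-\eps)\,\kappa^{6/5}. \]
\item[(ii)] Both exponents are optimal. Every eigenvalue satisfies $\re s\le C\kappa^{6/5}$. For each $\eps>0$ and all large $\kappa$, at most $C_\eps\kappa^{6/5}$ eigenvalues satisfy $\re s\ge\eps\kappa^{6/5}$.
\end{enumerate}
\end{theorem}

Under \eqref{H}, relations \eqref{transport} and \eqref{dom1} show that the mass $\mathfrak m(\by)=\int_\cO p+\int_\Omega w$ vanishes on the range of $\cA_\kappa$. Thus each set $\cH_m=\{\by\in\cH:\mathfrak m(\by)=m\}$ is invariant, in both models.

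\begin{theorem}[Attractor]\label{attractor}
Assume \eqref{U} and \eqref{H}, and let $f$ be given by \eqref{vK}.
\begin{enumerate}
\item[(i)] For every $\kappa\geq 1$ and $m\in\R$, problem \eqref{fluid}--\eqref{plate} generates a dynamical system on $\cH_m$. It has a compact global attractor $\mathfrak A_{\kappa,m}$ of finite fractal dimension.
\item[(ii)] If $F_0=0$, $q_0=0$ and $\bU|_\Omega\not\equiv0$, then the Hausdorff dimension of $\mathfrak A_{\kappa,0}$ is at least $c\kappa^{6/5}$ for all large $\kappa$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{dichotomy}
Assume \eqref{U} and \eqref{H}. The semigroup $e^{t\cA_\kappa}$ is exponentially stable on $\cH_0$ at every speed $\kappa$ if and only if $\bU|_\Omega\equiv0$.
\end{corollary}

\begin{remark}
Theorem \ref{flutter} concerns fixed viscosity and $\kappa\to\infty$, and it does not give the value of the critical speed. Theorem \ref{attractor} does not cover couplings that fail to conserve mass. As in \cite{AGW2}, the zeroth order terms of the full linearization, such as $\bu\cdot\nabla\bU$, are not part of the model.
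\end{remark}

\section{A Thin Lifting and the Semigroup}\label{prelim}

\subsection{The Lifting}
Let $d(x')=\operatorname{dist}(x',\partial\Omega)$. Fix a point $(y',-H)\in\cO$ and put $c_0=H/(4\operatorname{diam}\cO)$. If $x'\in\Omega$ and $0<t\le c_0d(x')$, then $(x',-t)$ is a convex combination of $(y',-H)$, with weight $t/H$, and a point of $\Omega$. It therefore lies in $\cO$. For $0<\delta\le1$ define
\[
\ell=\min(\delta,c_0d),\qquad Q_\delta=\{x'\in\Omega,\ -\ell(x')<x_3<0\},\qquad
R_\delta g=\mathbf 1_{Q_\delta}\,g(x')\Big(1+\frac{x_3}{\ell(x')}\Big)\be_3 .
\]

\begin{lemma}\label{lift}
The map $R_\delta$ sends $H_0^1(\Omega)$ into $\bV$, and $R_\delta g=g\be_3$ on $\Omega$. For $g\in H^1_0(\Omega)$, $v\in H_0^2(\Omega)$ and $\phi\in\mathbf H^1(\cO)$, the following estimates hold with $C$ independent of $\delta$:
\begin{gather}
\|R_\delta g\|\le\delta^{1/2}\|g\|,\quad \|\nabla'R_\delta g\|\le C\delta^{1/2}\|\nabla g\|,\quad
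\|R_\delta g\|_{1,\cO}\le C\big(\delta^{-1/2}\|g\|+\delta^{1/2}\|\nabla g\|\big),\label{L1}\\
\|\phi_3\|_{Q_\delta}\le\delta^{1/2}\|\phi_3\|_\Omega+\delta\|\partial_3\phi_3\|_\cO,\label{L2}\\
|(R_\delta Lv,\phi)_\cO|\le C\delta^{1/4}\|v\|_\Omega\|\phi\|_{1,\cO}.\label{L3}
\end{gather}
\end{lemma}

\begin{proof}
By density we may take $g\in C_c^\infty(\Omega)$ and $\phi$ smooth. Then $R_\delta g$ is Lipschitz and vanishes on $S$. Since $\nabla\ell=0$ a.e.\ on $\{\ell=\delta\}$, we have in $Q_\delta$
\[ |\nabla'R_\delta g|\le|\nabla g|+C|g|/d,\qquad |\partial_3R_\delta g|=|g|/\ell .\]
Also $\int_\Omega|g|^2/\ell\le\delta^{-1}\|g\|^2+C\delta\|g/d\|^2$. Hardy's inequality $\|g/d\|\le C\|\nabla g\|$ now gives \eqref{L1}. Estimate \eqref{L2} follows from
\begin{equation}\label{vertical}
|\phi_j(x',x_3)|\le|\phi_j(x',0)|+|x_3|^{1/2}\Big(\int_{x_3}^0|\partial_3\phi_j(x',t)|^2dt\Big)^{1/2}.
\end{equation}

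For \eqref{L3}, write $(R_\delta g,\phi)_\cO=(g,J\phi)_\Omega$, where $J\phi=\int_{-\ell}^0(1+x_3/\ell)\phi_3\,dx_3$. Differentiation gives
\[ |J\phi|+|\nabla J\phi|\le C\int_{-\ell}^0(|\phi|+|\nabla\phi|)\,dx_3+C\,\mathbf 1_{\{\ell<\delta\}}|\phi(x',0)| .\]
The set $\{\ell<\delta\}$ has area at most $C\delta$, and the trace maps $H^1(\cO)$ into $L^4(\Omega)$. Hence $\|J\phi\|_{1,\Omega}\le C\delta^{1/4}\|\phi\|_{1,\cO}$. One integration by parts in $(Lv,J\phi)_\Omega$ gives \eqref{L3}.
\end{proof}

\subsection{The Energy Identity and Generation}
Put $\mathcal D(\bu)=(\sigma(\bu),\epsilon(\bu))+\eta\|\bu\|^2$. By Korn's inequality, $\mathcal D(\bu)\ge c\|\bu\|_{1,\cO}^2$. Set
\[
\psi=\kappa R_\delta Lw,\qquad E_\delta(\by)=\tfrac12\big(\|p\|^2+\|\bu-\psi\|^2+\|\Delta w\|^2+\|v\|^2\big).
\]
For fixed $\kappa$, the form $E_\delta$ is equivalent to $\|\by\|^2$, uniformly in $\delta$. If $\by\in D(\cA_\kappa)$, then $\{\bu-\psi,v\}\in\mathbf W$. We insert this pair in \eqref{dom2} and use \eqref{transport}. Along strong solutions of $\by_t=\cA_\kappa\by+[0,0,0,F]$ this gives
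\begin{equation}\label{energy}
\frac{d}{dt}E_\delta=-\mathcal D(\bu)+\frac\kappa2\int_\cO\di\bU\,(|p|^2+|\bu|^2)
+\re\Big(\fb(p,\bu;\psi)-\kappa(R_\delta Lv,\bu-\psi)+(F,v)\Big).
\end{equation}

Let $M=1+\|\di\bU\|_\infty$. If $\re s\ge M\kappa$, then $(s+\kappa\cT)^{-1}$ is accretive and has norm at most $2/\re s$. On $\bV\times\bV$ define
\[
\fa_s(\bu,\phi)=((s+\eta)\bu+\kappa\bU\cdot\nabla\bu,\phi)+(\sigma(\bu),\epsilon(\phi))+((s+\kappa\cT)^{-1}\di\bu,\di\phi).
\]
With $c$ independent of $s$ and $\kappa$,
\begin{equation}\label{coercive}
\re\fa_s(\bu,\bu)\ge c\big(\re s\,\|\bu\|^2+\|\bu\|_{1,\cO}^2\big).
\end{equation}

The next lemma is due to \cite{AGW2} when $\beta=0$. We include a short proof that covers \eqref{coupling}.

\begin{lemma}\label{gen}
The operator $\cA_\kappa$ generates a $C_0$-semigroup on $\cH$.
\end{lemma}

\begin{proof}
Take $\delta=1$ and $F=0$. By Lemma \ref{lift}, the right side of \eqref{energy} is at most $C\|\by\|^2$ for all $\by\in D(\cA_\kappa)$. So a shift of $\cA_\kappa$ is dissipative for the inner product associated with $E_1$.

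To solve $(s-\cA_\kappa)\by=[f_1,f_2,f_3,f_4]$ for large real $s$, substitute
\[ p=(s+\kappa\cT)^{-1}(f_1-\di\bu),\qquad w=(v+f_3)/s,\qquad \bu=\tilde\bu+\kappa R_1Lw. \]
What remains is a variational problem for $\{\tilde\bu,v\}\in\mathbf W$, with the form
\[ \fa_s(\tilde\bu+s^{-1}\kappa R_1Lv,\phi)+s(v,z)+s^{-1}(\Delta v,\Delta z). \]
By \eqref{L1} and \eqref{L3}, $|\fa_s(s^{-1}\kappa R_1Lv,\tilde\bu)|\le C(\|v\|+s^{-1}\|\Delta v\|)\|\tilde\bu\|_{1,\cO}$. The form is therefore coercive for large $s$. The Lax--Milgram and Lumer--Phillips theorems finish the proof.
\end{proof}

\section{The Proof of Theorem \ref{flutter}}\label{proof1}

All constants in this section are independent of $\kappa$.

\subsection{Reduction to the Plate}
Let $\re s\ge M\kappa$ and $g\in H_0^1(\Omega)$. By \eqref{coercive}, there is a unique $\bu_g\in\bV$ whose third component equals $g$ on $\Omega$ and which satisfies $\fa_s(\bu_g,\phi)=0$ for all $\phi\in\bV_0$. Define $N(s):H_0^1(\Omega)\to H^{-1}(\Omega)$ by
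\[ \langle N(s)g,z\rangle=\fa_s(\bu_g,\phi)\qquad\text{for any }\phi\in\bV\text{ with }\phi_3=z\text{ on }\Omega .\]
This operator is holomorphic in $s$, and $\re\langle N(s)g,g\rangle\ge0$. By \eqref{dom1}--\eqref{dom2}, the equation $\cA_\kappa\by=s\by$ is equivalent to
\begin{equation}\label{elim}
v=sw,\qquad \bu=\bu_{(s+\kappa L)w},\qquad p=-(s+\kappa\cT)^{-1}\di\bu,
\end{equation}
together with
\begin{equation}\label{pencil}
P(s)w:=s^2w+\Delta^2w+N(s)(s+\kappa L)w=0\qquad\text{in }H^{-2}(\Omega).
\end{equation}

For $h>0$ we write $|g|_h=\|g\|+h\|\nabla g\|$, and $|\cdot|_{h,*}$ for the dual norm on $H^{-1}(\Omega)$.

\begin{lemma}\label{Nbound}
Suppose that $\re s\ge M\kappa$, $0<\delta\le h\le1$, $|s|\le\delta^{-2}$ and $\kappa\le h\delta^{-2}$. Then, with $C$ independent of $s,\kappa,h,\delta$, and for all $\phi\in\bV$,
\begin{gather}
|\fa_s(R_\delta g,\phi)|+|\fa_s(\phi,R_\delta g)|\le C\delta^{-1/2}|g|_h\big(\|\phi\|_{1,\cO}+\delta^{-1/2}\|\phi_3\|_\Omega\big),\label{N1}\\
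|N(s)g|_{h,*}\le C\delta^{-1}|g|_h.\label{N2}
\end{gather}
\end{lemma}

\begin{proof}
Let $G=R_\delta g$. By \eqref{L1}, $\|G\|_{1,\cO}\le C\delta^{-1/2}|g|_h$. This bounds the viscous and pressure terms in \eqref{N1}.

Since $U_3=0$ on $\Omega$, we have $|U_3|\le C\delta$ in $Q_\delta$. Hence
\[
(|s|+\eta+\kappa)\|G\|+\kappa\|\bU\cdot\nabla G\|\le C\big(\delta^{-3/2}\|g\|+\kappa\delta^{1/2}\|\nabla g\|+\kappa\delta^{1/2}|g|_h\big)\le C\delta^{-3/2}|g|_h .
\]
The fields $G$ and $\bU\cdot\nabla G$ are parallel to $\be_3$ and supported in $\overline{Q_\delta}$. So \eqref{L2} bounds the remaining terms of $\fa_s(G,\phi)$. For $\fa_s(\phi,G)$, first integrate the transport term by parts. This proves \eqref{N1}.

Now write $\bu_g=G+\bu^0$ with $\bu^0\in\bV_0$. Then $\fa_s(\bu^0,\bu^0)=-\fa_s(G,\bu^0)$, so $\|\bu^0\|_{1,\cO}\le C\delta^{-1/2}|g|_h$. Applying \eqref{N1} to $\langle N(s)g,z\rangle=\fa_s(\bu_g,R_\delta z)$ gives \eqref{N2}.
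\end{proof}

\begin{lemma}\label{upper}
Every eigenvalue with $\re s\ge M\kappa$ satisfies $\re s\le C(\kappa+\kappa^{3/2}|s|^{-1/4})$.
\end{lemma}

\begin{proof}
Normalize a solution of \eqref{pencil} by $|s|^2\|w\|^2+\|\Delta w\|^2=1$. Pair the equation with $sw$ and take real parts. Since $N(s)$ is accretive, $\re s\le\kappa|\langle N(s)Lw,sw\rangle|$.

Apply Lemma \ref{Nbound} with $h=|s|^{-1/2}$ and $\delta^{-2}=|s|+\kappa|s|^{1/2}$. We have $\|w\|\le h^2$ and $\|\nabla w\|\le h$, so $|Lw|_h\le Ch$ and $|sw|_h\le2$. Thus $\re s\le C\kappa h/\delta$, which is the claim.
\end{proof}

Since $|s|\ge\re s$, Lemma \ref{upper} proves the first assertion of Theorem \ref{flutter}(ii).

\subsection{The Viscous Layer}
For the rest of this section we set
\begin{equation}\label{scales}
h=\kappa^{-3/5},\qquad\delta=\kappa^{-4/5},\qquad s=h^{-2}\zeta .
\end{equation}
Then $\kappa=h\delta^{-2}$ and $h^4=\delta^3$. Lemma \ref{Nbound} applies whenever $\zeta$ lies in
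\[ \mathcal Z_\kappa=\{\re\zeta>M\kappa^{-1/5},\ |\zeta|<\kappa^{2/5}\}. \]
These convex sets exhaust the right half plane. Moreover
\[ h^4P(s)=\zeta^2+h^4\Delta^2+T(\zeta),\qquad T(\zeta)=\delta N(s)(\delta^2s+hL). \]
For $\xi\in\R^2$ and $x'\in\Omega$, put
\[ e_\xi(x')=e^{i\xi\cdot x'/h},\qquad \tau(x',\xi)=\mu^{1/2}\big(i\bU(x',0)\cdot\xi\big)^{3/2}. \]

\begin{lemma}\label{layer}
Fix $\xi\in\R^2$, $a\in C_c^\infty(\Omega)$ and $\zeta$ with $\re\zeta>0$. Then
\[ |T(\zeta)(ae_\xi)-\tau(\cdot,\xi)\,ae_\xi|_{h,*}\to0\qquad\text{as }\kappa\to\infty. \]
\end{lemma}

\begin{proof}
Put $q(x')=(i\bU(x',0)\cdot\xi/\mu)^{1/2}$. Steps 1 and 2 prove that
\begin{equation}\label{Nsymbol}
|\delta N(s)(be_\xi)-\mu qbe_\xi|_{h,*}\le C(\delta/h)^{1/2}=C\kappa^{-1/10}
\end{equation}
for $b\in C_c^1(\Omega)$ with $\bU\cdot\xi\ne0$ on $\operatorname{supp}b$. The constants may depend on $b$, $\xi$ and $\zeta$.

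\medskip
{\bf Step 1.} On $\operatorname{supp}b$ we have $\re q\ge c>0$. Choose $l>0$ with $\operatorname{supp}b\times(-l,0)\subset\cO$. Let $\chi(x_3)$ be smooth, equal to $1$ near $0$, and equal to $0$ for $x_3\le-l/2$. Define
\[ Y=b\,e_\xi\,e^{qx_3/\delta}\chi(x_3),\qquad\text{so that }\ Y\be_3\in\bV .\]
We write $F=O(\varrho)$ if $F$ is supported in this cylinder and $|F|\le C\varrho e^{cx_3/\delta}$ for some $c>0$. Introduce the norm $\|\phi\|_\sharp=\|\nabla\phi\|+h^{-1}\|\phi\|$. The trace inequality $\|\phi\|_\Omega^2\le C\|\phi\|\|\phi\|_{1,\cO}$ and \eqref{vertical} show that, for $F=O(\varrho)$,
\begin{equation}\label{Obound}
\|F\|\le C\varrho\delta^{1/2},\qquad |(F,\phi_j)|\le C\varrho\delta\big(\|\phi\|_\Omega+\delta^{1/2}\|\nabla\phi\|\big)\le C\varrho\,\delta h^{1/2}\|\phi\|_\sharp .
\end{equation}

We have $\partial_3Y=O(\delta^{-1})$, $\nabla'Y=ih^{-1}\xi Y+O(1)$ and $\nabla'\partial_3Y=O(h^{-1}\delta^{-1})$. Also $|\bU(x)-\bU(x',0)|\le C|x_3|$ and $U_3(x',0)=0$. It follows that
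\[ \kappa\bU\cdot\nabla Y=\delta^{-2}\mu q^2Y+O(\kappa),\qquad \mu\partial_3^2Y=\delta^{-2}\mu q^2Y+O(1). \]
Since $\kappa\le h^{-2}$ and $|s|\leq Ch^{-2}$,
\[ Z:=(s+\eta)Y+\kappa\bU\cdot\nabla Y-\mu\partial_3^2Y=O(h^{-2}). \]
For $\phi=(\phi',\phi_3)\in\bV$, direct computation gives
\[
(\sigma(Y\be_3),\epsilon(\phi))=\mu(\partial_3Y,\partial_3\phi_3)+\lambda(\partial_3Y,\nabla'\cdot\phi')+\nu(\nabla'Y,\partial_3\phi'+\nabla'\phi_3).
\]
Integrate the first term by parts in $x_3$, and the second in $x'$. We obtain
\[ \fa_s(Y\be_3,\phi)=\delta^{-1}(\mu qbe_\xi,\phi_3)_\Omega+r(\phi), \]
where
\[
r(\phi)=(Z,\phi_3)-\lambda(\nabla'\partial_3Y,\phi')+\nu(\nabla'Y,\partial_3\phi'+\nabla'\phi_3)+((s+\kappa\cT)^{-1}\partial_3Y,\di\phi).
\]
By \eqref{Obound}, these four terms give
\[
|r(\phi)|\le C\big(\delta h^{-3/2}+h^{-1/2}+\delta^{1/2}h^{-1}+h^2\delta^{-1/2}\big)\|\phi\|_\sharp\le Ch^{-1/2}\|\phi\|_\sharp .
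\]

{\bf Step 2.} The field $\bu^0=\bu_{be_\xi}-Y\be_3$ belongs to $\bV_0$, and $\fa_s(\bu^0,\bu^0)=-r(\bu^0)$. Since $\re s=h^{-2}\re\zeta$, estimate \eqref{coercive} gives $\|\bu^0\|_\sharp\le Ch^{-1/2}$. By \eqref{L1}, $\|R_\delta z\|_\sharp\le C\delta^{-1/2}|z|_h$. Using \eqref{N1}, we conclude that
\[
\big|\langle N(s)(be_\xi),z\rangle-\delta^{-1}(\mu qbe_\xi,z)\big|=|r(R_\delta z)+\fa_s(\bu^0,R_\delta z)|\le Ch^{-1/2}\delta^{-1/2}|z|_h .
\]
This is \eqref{Nsymbol}.

\medskip
{\bf Step 3.} Put $b_0=i(\bU\cdot\xi)a$. Since $\delta^2s\to0$, we have $|(\delta^2s+hL)(ae_\xi)-b_0e_\xi|_h\to0$. The function $b_0$ vanishes where $\bU\cdot\xi=0$, so it is an $L^2$ limit of functions $b$ for which \eqref{Nsymbol} holds. For each such $b$,
\[ \limsup_{\kappa\to\infty}|(b_0-b)e_\xi|_h\le(1+|\xi|)\|b_0-b\|. \]
Hence \eqref{N2} and \eqref{Nsymbol} give $|T(\zeta)(ae_\xi)-\mu qb_0e_\xi|_{h,*}\to0$. Finally, $\mu qb_0=\tau a$.
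\end{proof}

\subsection{Trace Asymptotics}
Let $A=I+h^4\Delta^2$ be the self-adjoint operator in $L^2(\Omega)$ with form domain $H_0^2(\Omega)$. On $L^2(\Omega)$ define
\[
B(\zeta)=A^{-1/2}T(\zeta)A^{-1/2},\qquad K(\zeta)=\omega_\zeta(A)B(\zeta),\qquad \omega_\zeta(\alpha)=\frac{\alpha}{\zeta^2+\alpha-1}.
\]
For $\re\zeta>0$, the functions $\omega_\zeta$ and $1/\omega_\zeta$ are bounded on $[1,\infty)$, locally uniformly in $\zeta$. We have
\begin{equation}\label{factor}
h^4P(s)=A^{1/2}\,\omega_\zeta(A)^{-1}\,(I+K(\zeta))\,A^{1/2}.
\end{equation}

\begin{lemma}\label{traces}
\begin{enumerate}
\item[(a)] For $q>2$ and large $\kappa$, $\|K(\zeta)\|^q_{S_q}\le Ch^{-2}$, locally uniformly in $\re\zeta>0$.
\item[(b)] There is $r_0>r_*$, independent of $\kappa$, such that $\|K(\zeta)\|\le\frac12$ on $\Gamma\cap\mathcal Z_\kappa$, where $\Gamma=\{|\arg\zeta|<\pi/4,\ |\zeta|>r_0\}$.
\item[(c)] For every integer $k\ge3$ and every $\zeta$ with $\re\zeta>0$,
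\[
\lim_{\kappa\to\infty}h^2\Tr K(\zeta)^k=\frac1{4\pi^2}\int_{\R^2}\int_\Omega\Big(\frac{\tau(x',\xi)}{\zeta^2+|\xi|^4}\Big)^kdx'\,d\xi .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1.} For $w,z\in H^2_0(\Omega)$ and $\zeta\in\mathcal Z_\kappa$ we have
\[ |(\delta^2s+hL)w|_h\le C\|A^{1/2}w\|,\qquad |z|_h\le2\|z\|^{1/2}\|A^{1/2}z\|^{1/2}. \]
By \eqref{N2}, therefore, with $C$ independent of $\zeta\in\mathcal Z_\kappa$,
\begin{equation}\label{smooth}
\|K^*g\|\le C\,\|A^{-1/2}\omega_\zeta(A)^*g\|^{1/2}\,\|\omega_\zeta(A)^*g\|^{1/2}.
\end{equation}
The eigenvalues of the clamped plate dominate the squares of the Dirichlet eigenvalues. So the $j$-th eigenvalue of $A$ is at least $1+ch^4j^2$. By \eqref{smooth} and the min-max principle, the $j$-th singular value of $K$ is at most $C(1+h^2j)^{-1/2}$. This proves (a).

If $|\arg\zeta|\le\pi/4$ and $|\zeta|\ge1$, then $|\zeta^2+\alpha-1|\ge c\max(|\zeta|^2,\alpha)$ for $\alpha\geq1$. Then \eqref{smooth} gives $\|K\|\le C|\zeta|^{-1/2}$, which proves (b).

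\medskip
{\bf Step 2.} Fix $\xi$ and $\zeta$. Put $\alpha=1+|\xi|^4$, and let $a\in C_c^\infty(\Omega)$. Then $\|(A-\alpha)(ae_\xi)\|\to0$, and the spectral theorem has two consequences. First,
\[ \|A^{1/2}(A^{-1/2}-\alpha^{-1/2})(ae_\xi)\|\le\alpha^{-1}\|(A-\alpha)(ae_\xi)\|\to0. \]
Second, $\|(F(A)-F(\alpha))(ae_\xi)\|\to0$ for every bounded continuous $F$. By density, the latter holds for all $a\in L^2(\Omega)$. Together with Lemma \ref{layer}, this gives in $L^2(\Omega)$
\[
B(ae_\xi)=\alpha^{-1/2}A^{-1/2}T(ae_\xi)+o(1)=\alpha^{-1/2}A^{-1/2}(\tau ae_\xi)+o(1)=\alpha^{-1}\tau ae_\xi+o(1).
\]
Thus the uniformly bounded operators $e_{-\xi}Ke_\xi$ converge strongly to multiplication by $\tau/(\zeta^2+|\xi|^4)$. Their powers also converge strongly. Applying them to the constant function $1$, we get
\begin{equation}\label{pointwise}
(K^ke_\xi,e_\xi)_\Omega\to\int_\Omega\Big(\frac{\tau(x',\xi)}{\zeta^2+|\xi|^4}\Big)^kdx' .
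\end{equation}

{\bf Step 3.} For $R>0$, let $\Pi_R=(2\pi h)^{-2}\int_{|\xi|\le R}(\cdot,e_\xi)_\Omega\,e_\xi\,d\xi$. This is the Fourier cutoff to frequencies at most $R/h$, compressed to $\Omega$. By \eqref{pointwise} and bounded convergence, $h^2\Tr(\Pi_RK^k)$ tends to the integral in (c) restricted to $|\xi|\le R$.

The extension by zero of a function in $H_0^2(\Omega)$ lies in $H^2(\R^2)$. Hence $\|(I-\Pi_R)A^{-1/2}\|\le R^{-2}$, and \eqref{smooth} gives $\|(I-\Pi_R)K\|\le C/R$. By (a),
\[ \|(I-\Pi_R)K\|_{S_3}^3\le\|(I-\Pi_R)K\|^{1/2}\,\|K\|_{S_{5/2}}^{5/2}\le CR^{-1/2}h^{-2}. \]
H\"older's inequality for traces now gives $h^2|\Tr((I-\Pi_R)K^k)|\le C_kR^{-1/6}$. Letting $R\to\infty$ proves (c).
\end{proof}

\subsection{The Determinant and Its Zeros}
Let $D_\kappa(\zeta)=\det_3(I+K(\zeta))$, which is holomorphic on $\mathcal Z_\kappa$. We use the following properties of regularized determinants \cite[Chapter 9]{Simon}. The determinant $\det_3(I+K)$ vanishes exactly when $I+K$ is not invertible, and
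\begin{equation}\label{det}
\log|{\det}_3(I+K)|\le C\|K\|_{S_3}^3,\qquad \log{\det}_3(I+K)=\sum_{k\ge3}\frac{(-1)^{k+1}}k\Tr K^k\quad\text{if }\|K\|<1.
\end{equation}
By Lemma \ref{traces}(b), $D_\kappa\not\equiv0$ for large $\kappa$.

\begin{lemma}\label{mult}
For large $\kappa$, the order of vanishing of $D_\kappa$ at $\zeta_0\in\mathcal Z_\kappa$ equals the algebraic multiplicity of $s_0=h^{-2}\zeta_0$ as an eigenvalue of $\cA_\kappa$.
\end{lemma}

\begin{proof}
Consider polynomials $\by(s)$ of degree less than $k$, with coefficients in $D(\cA_\kappa)$, such that $(s-\cA_\kappa)\by(s)=O((s-s_0)^k)$. Their Taylor coefficients at $s_0$ are Jordan chains, so they form a space isomorphic to $\ker(s_0-\cA_\kappa)^k$. The operations in \eqref{elim} are holomorphic in $s$, and can be carried out modulo $(s-s_0)^k$. They identify this space with the space of polynomials $w(s)$ of degree less than $k$ such that $P(s)w(s)=O((s-s_0)^k)$.

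By \eqref{factor}, for large $k$ the dimension of the last space is the total multiplicity of the characteristic value $\zeta_0$ of $I+K$. By the theorem of Gohberg and Sigal \cite{GS}, this multiplicity is $\frac1{2\pi i}\Tr\oint K'(I+K)^{-1}d\zeta$, the integral being taken over a small circle about $\zeta_0$. Now $D_\kappa'/D_\kappa=\Tr\big(K'K^2(I+K)^{-1}\big)$, and $K^2(I+K)^{-1}-(I+K)^{-1}=K-I$ is holomorphic. So the multiplicity is also the residue of $D_\kappa'/D_\kappa$.
\end{proof}

\begin{lemma}\label{limit}
As $\kappa\to\infty$, $h^2\log D_\kappa$ converges locally uniformly on $\Gamma$ to a function $\Phi$ that is holomorphic on $\{\re\zeta>0,\ |\zeta|>r_*\}$. The function $\Phi$ has no holomorphic extension to a neighborhood of $\zeta_*=r_*e^{i\pi/5}$.
\end{lemma}

\begin{proof}
Define
\[
\Theta(x',\xi)=\frac{\mu^{1/2}|\bU(x',0)\cdot\xi|^{3/2}}{1+|\xi|^4},\qquad m_k=\int_{\R^2}\int_\Omega\Theta^k,\qquad G(t)=\sum_{k\ge3}\frac{m_k}{k}t^k .
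\]
The function $r^{3/2}/(1+r^4)$ is largest at $r^4=3/5$. Thus
\[ \Theta_*:=\sup\Theta=\tfrac58\big(\tfrac35\big)^{3/8}\mu^{1/2}U_*^{3/2}=r_*^{5/4}>0 .\]
Since $m_k^{1/k}\to\Theta_*$, the series $G$ has radius of convergence $1/\Theta_*$. Its coefficients are positive, so by Pringsheim's theorem $t=1/\Theta_*$ is a singular point. On the other hand, the formula
\[ G(t)=-\int_{\R^2}\int_\Omega\Big(\log(1-t\Theta)+t\Theta+\tfrac12t^2\Theta^2\Big) \]
extends $G$ holomorphically to $\mathbb C\setminus[1/\Theta_*,\infty)$.

The argument of $\tau$ is $\pm3\pi/4$, according to the sign of $\bU\cdot\xi$. Using the symmetry $\xi\mapsto-\xi$ and the scaling $\xi\mapsto\zeta^{1/2}\xi$, we find for $\zeta>0$
\[ \int_{\R^2}\int_\Omega\Big(\frac\tau{\zeta^2+|\xi|^4}\Big)^k=\cos\Big(\frac{3\pi k}4\Big)\,m_k\,\zeta^{1-5k/4}. \]
By analytic continuation this holds for $\re\zeta>0$. Locally uniformly on $\Gamma$, Lemma \ref{traces} gives $h^2|\Tr K^k|\le C2^{-k}$. We may therefore pass to the limit in the series in \eqref{det}, and the convergence is locally uniform by Vitali's theorem. Since $(-1)^k\cos(3\pi k/4)=\cos(\pi k/4)$, the limit is
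\[
\Phi(\zeta)=-\frac{\zeta}{8\pi^2}\Big(G\big(e^{i\pi/4}\zeta^{-5/4}\big)+G\big(e^{-i\pi/4}\zeta^{-5/4}\big)\Big).
\]
This is holomorphic for $\re\zeta>0$, $|\zeta|>r_*$. At $\zeta_*$ the two arguments of $G$ are $1/\Theta_*$ and $-i/\Theta_*$. The first term is singular there, and the second is regular.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{flutter}]
The functions $\Psi_\kappa=h^2\log|D_\kappa|$ are subharmonic, and $\Delta\Psi_\kappa$ is $2\pi h^2$ times the counting measure of the zeros of $D_\kappa$. By \eqref{det} and Lemma \ref{traces}(a), they are locally uniformly bounded above in the right half plane. On $\Gamma$ they converge to $\re\Phi$.

A sequence of subharmonic functions on a connected open set that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Hor}. Thus every sequence $\kappa_n\to\infty$ has a subsequence along which $\Psi_{\kappa_n}$ converges in $L^1_{\rm loc}(\{\re\zeta>0\})$.

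It follows that $D_\kappa$ has $O(h^{-2})=O(\kappa^{6/5})$ zeros in any fixed compact subset of the right half plane. By Lemma \ref{upper}, for large $\kappa$ all eigenvalues with $\re s\ge\eps\kappa^{6/5}$ satisfy $|\zeta|\le C_\eps$. With Lemma \ref{mult}, this proves the second assertion of (ii).

For (i) we may assume $\eps<\min(\pi/20,r_*)$. Let
\[ \Sigma=\{|\arg\zeta-\pi/5|<\eps,\quad r_*-\eps<|\zeta|<2r_0\}. \]
Suppose that (i) fails. By Lemma \ref{mult}, there is a sequence $\kappa_n\to\infty$ along which the number of zeros of $D_{\kappa_n}$ in $\Sigma$ is $o(h^{-2})$. An $L^1_{\rm loc}$ limit $\Psi$ of a subsequence is then harmonic in $\Sigma$.

As $\Sigma$ is simply connected, $\Psi=\re\widetilde\Phi$ with $\widetilde\Phi$ holomorphic in $\Sigma$. On the non-empty connected set $\Sigma\cap\Gamma$ we have $\Psi=\re\Phi$. After adding an imaginary constant, $\widetilde\Phi=\Phi$ there, and hence on all of $\Sigma\cap\{|\zeta|>r_*\}$. Since $\zeta_*\in\Sigma$, this contradicts Lemma \ref{limit}.
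\end{proof}

\section{The Proof of Theorem \ref{attractor}}

We now assume \eqref{H} and fix $\kappa$. Constants may depend on $\kappa$, and $\delta$ is again a free parameter.

\subsection{A Lyapunov Inequality Valid at Every Speed}

\begin{lemma}\label{lyap}
There are a quadratic form $\Lambda$ on $\cH$, equivalent to $\|\by\|^2$, and constants $\eps,c,C>0$ with the following property. If $F\in C([0,T];L^2(\Omega))$ and $\by$ is a mild solution of $\by_t=\cA_\kappa\by+[0,0,0,F]$ with mass $m$, then, in the sense of distributions in $t$,
\begin{equation}\label{Lyap}
\frac d{dt}\Lambda(\by)+c\big(\|\by\|^2+\|v\|^2_{1/4,\Omega}\big)\le C\big(\|w\|^2+m^2\big)+(F,v+\eps w).
\end{equation}
If $\bU|_\Omega\equiv0$, the term $\|w\|^2$ can be omitted.
\end{lemma}

\begin{proof}
By approximation and weak lower semicontinuity, it suffices to treat strong solutions. The coupling condition gives
\begin{equation}\label{vtrace}
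\|v\|_{1/4,\Omega}\le C\big(\|\bu\|_{1,\cO}+\|Lw\|_{1/4,\Omega}\big)\le C\big(\|\bu\|_{1,\cO}+\|w\|_{5/4,\Omega}\big).
\end{equation}

{\bf Step 1.} Put $X=\|\bu\|_{1,\cO}+\|p\|+\|\Delta w\|$. By \eqref{L1} and interpolation, $\psi=\kappa R_\delta Lw$ satisfies $\|\psi\|_{1,\cO}\le C\delta^{1/2}\|\Delta w\|+C_\delta\|w\|$. By \eqref{L3} and \eqref{vtrace},
\[
|\fb(p,\bu;\psi)|+\kappa|(R_\delta Lv,\bu-\psi)|\le CX\|\psi\|_{1,\cO}+C\delta^{1/4}X\big(X+\|\psi\|_{1,\cO}\big).
\]
Since $\di\bU=0$, identity \eqref{energy} yields
\begin{equation}\label{E1}
\frac d{dt}E_\delta\le-c_1\|\bu\|^2_{1,\cO}+C_1\delta^{1/4}X^2+C_\delta\|w\|^2+(F,v),
\end{equation}
where $c_1$ and $C_1$ do not depend on $\delta$.

\medskip
{\bf Step 2.} For $g\in L^2(\cO)$ of mean zero, let $\mathcal Bg=\nabla\theta$, where $\Delta\theta=g$ in $\cO$ and $\partial_\bn\theta=0$ on $\partial\cO$. Since $\cO$ is convex, $\theta\in H^2(\cO)$ \cite[Theorem 3.2.1.3]{Gris}. Thus
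\[ \mathcal Bg\in\bV_0,\qquad\|\mathcal Bg\|_{1,\cO}\le C\|g\|,\qquad\|\mathcal Bg\|\le C\|g\|_{(H^1(\cO))'} .\]
Define
\[
\phi=R_1w-\mathcal B\Big(p-\frac m{|\cO|}+\di R_1w\Big),\qquad \mathcal G(\by)=(\bu,\phi)+(v,w).
\]
The argument of $\mathcal B$ has mean zero, and $\mathcal G$ is a bounded quadratic form on $\cH$. Moreover $\{\phi,w\}\in\mathbf W$, $\di\phi=-p+m/|\cO|$ and $\|\phi\|_{1,\cO}\le C(\|p\|+\|\Delta w\|)$.

For $\theta\in H^1(\cO)$, the pressure equation and \eqref{transport} give
\[ (p_t+\di R_1v,\theta)=(\kappa p\bU+\bu-R_1v,\nabla\theta)-(u_3-v,\theta)_\Omega. \]
Since $m$ is constant in time, it follows that $\|\phi_t\|\le C(\|p\|+\|\bu\|_{1,\cO}+\|v\|)$. Testing \eqref{dom2} with $\{\phi,w\}$, we find
\begin{align*}
\frac d{dt}\mathcal G={}&-\|p\|^2-\|\Delta w\|^2+\frac m{|\cO|}\int_\cO p-(\kappa\bU\cdot\nabla\bu+\eta\bu,\phi)-(\sigma(\bu),\epsilon(\phi))\\
&+(\bu,\phi_t)+\|v\|^2+(F,w).
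\end{align*}
Young's inequality, \eqref{vtrace} and interpolation give
\begin{equation}\label{E2}
\frac d{dt}\mathcal G\le-\tfrac14\big(\|p\|^2+\|\Delta w\|^2\big)+C_2\big(\|\bu\|_{1,\cO}^2+\|w\|^2+m^2\big)+(F,w).
\end{equation}
The constant $C_2$ does not depend on $\delta$.

\medskip
{\bf Step 3.} Let $\Lambda=E_\delta+\eps\mathcal G$. First choose $\eps$ so small that $\eps C_2\le c_1/2$ and $\Lambda$ is equivalent to $\|\by\|^2$ for all $\delta\in(0,1]$. The negative terms of \eqref{E1} and \eqref{E2} then control $X^2$. Next choose $\delta$ so small that they absorb $C_1\delta^{1/4}X^2$. Since $\|\by\|+\|v\|_{1/4,\Omega}\le CX$, we obtain \eqref{Lyap}.

If $\bU|_\Omega\equiv0$, then $L=0$ and $\psi=0$, and the term $\|w\|^2$ never arises.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dichotomy}]
If $\bU|_\Omega\equiv0$, apply Lemma \ref{lyap} with $F=0$ and $m=0$. Otherwise, Theorem \ref{flutter} provides unstable eigenvalues for large $\kappa$. Their generalized eigenvectors have zero mass, because $\mathfrak m\circ\cA_\kappa=0$.
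\end{proof}

\subsection{Existence of the Attractor}
We use the following properties of the von K\'arm\'an force \cite[Section 1.4]{CL}. The map $f:H_0^2(\Omega)\to L^2(\Omega)$ is a continuous cubic polynomial. It satisfies $f=-\Pi'$, where
\[ \Pi(w)=\tfrac14\|\Delta\fv(w)\|^2-\tfrac12([w,F_0],w)-(q_0,w). \]
Also $|([w,F_0],w)|\le C\|\nabla w\|^2$ and $([w,\fv(w)],w)=-\|\Delta\fv(w)\|^2$. If $\|\Delta w^1\|,\|\Delta w^2\|\le R$, then
\begin{equation}\label{sub}
\|f(w^1)-f(w^2)\|_{-1/4,\Omega}\le C_R\|w^1-w^2\|_{7/4,\Omega}.
\end{equation}
Finally, for every $\gamma>0$ there is $C_\gamma$ such that
\begin{equation}\label{low}
\|\nabla w\|^2\le\gamma\big(\|\Delta w\|^2+\|\Delta\fv(w)\|^2\big)+C_\gamma .
\end{equation}
We recall the standard argument for \eqref{low}. If it failed along $w_n$, then $\|\nabla w_n\|\to\infty$. The functions $z_n=w_n/\|\nabla w_n\|$ would be bounded in $H_0^2(\Omega)$, with $\|\Delta\fv(z_n)\|\to0$. A weak limit $z$ would satisfy $\|\nabla z\|=1$ and $[z,z]=0$. This is impossible, since $([z,z],|x'|^2)=-2\|\nabla z\|^2$.

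\begin{proof}[Proof of Theorem \ref{attractor}(i)]
{\bf Step 1 (absorbing set).} Local mild solutions exist and are unique, because $f$ is locally Lipschitz. Along them $(f(w),v)=-\frac d{dt}\Pi(w)$. Lemma \ref{lyap} with $F=f(w)$ gives
\[ \frac d{dt}(\Lambda+\Pi)+c\|\by\|^2+\eps\|\Delta\fv(w)\|^2\le C\big(\|\nabla w\|^2+1+m^2\big). \]
By \eqref{low}, for a suitable constant $C_3$ the functional $\mathcal V=\Lambda+\Pi+C_3$ is equivalent to $1+\|\by\|^2+\|\Delta\fv(w)\|^2$, and
\[ \frac d{dt}\mathcal V+c\mathcal V\le C(1+m^2). \]
So solutions are global, bounded sets have bounded orbits, and $\cH_m$ contains a bounded absorbing set.

\medskip
{\bf Step 2 (quasi-stability).} Let $\by^1,\by^2$ be solutions in $\cH_m$ with norms at most $R$. Their difference $\by$ has mass zero, and is driven by $F=f(w^1)-f(w^2)$. By \eqref{sub} and interpolation,
\[ |(F,v+\eps w)|\le C_R\|w\|_{7/4,\Omega}\|v+\eps w\|_{1/4,\Omega}\le\frac c2\big(\|\by\|^2+\|v\|_{1/4,\Omega}^2\big)+C_R\|w\|^2 .\]
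Lemma \ref{lyap} and Gronwall's inequality give
\begin{equation}\label{qs}
\|\by(t)\|^2\le Ce^{-ct}\|\by(0)\|^2+C_R\sup_{0\le t'\le t}\|w(t')\|^2 .
\end{equation}

On $\cH_m$ the mean of $p$ is determined by $w$. Thus $\cH_m$ can be identified with $H_0^2(\Omega)\times L^2(\Omega)\times\mathcal Y$, where $\mathcal Y$ is the Hilbert space of mean zero pressures and velocities. We invoke the theorem of Chueshov and Lasiecka \cite[Section 7.9]{CL}. It concerns a dynamical system on such a product, whose first two components are $w$ and $w_t$. If the system has a bounded absorbing set, and on bounded forward invariant sets it is Lipschitz in the data (locally uniformly in $t$) and satisfies \eqref{qs}, then it has a compact global attractor of finite fractal dimension. All of these hypotheses hold here.
\end{proof}

\subsection{The Lower Bound on the Dimension}

\begin{proof}[Proof of Theorem \ref{attractor}(ii)]
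The origin is now an equilibrium in $\cH_0$. The time-one map is smooth, and its derivative at the origin is $e^{\cA_\kappa}|_{\cH_0}$.

Estimate \eqref{qs} also holds for the linear semigroup on $\cH_0$. By the Arzel\`a--Ascoli theorem, $\sup_{t'\le t}\|w(t')\|$ is a compact seminorm of the initial data. Hence the measure of noncompactness of $e^{t\cA_\kappa}|_{\cH_0}$ decays exponentially. By Nussbaum's formula \cite{Nus}, the essential spectral radius of $e^{\cA_\kappa}|_{\cH_0}$ is less than $1$.

The spectrum outside the closed unit disc therefore consists of finitely many eigenvalues of finite multiplicity, and a circle of radius greater than $1$ separates them from the rest. Let $n$ be their total multiplicity. The unstable manifold theorem \cite[Chapter 5]{BV} gives an $n$-dimensional Lipschitz graph, each point of which has a backward orbit converging to the origin. These points lie on bounded complete trajectories, so they belong to $\mathfrak A_{\kappa,0}$.

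The generalized eigenvectors given by Theorem \ref{flutter} have zero mass. Hence $n\ge c\kappa^{6/5}$ for large $\kappa$, with $c$ independent of $\kappa$.
\end{proof}

\begin{remark}[Sustained oscillation]
The attractor can contain periodic motions. Let $\Omega$ be a disc centered at the origin, let $F_0=q_0=0$, and suppose that $\bU=(-x_2,x_1,0)$ on $\Omega$. Then $L=\partial_\theta$ in polar coordinates. By \eqref{low}, the functional
\[ \mathcal J(W)=\tfrac12\|\Delta W\|^2-\tfrac{\kappa^2}2\|\partial_\theta W\|^2+\tfrac14\|\Delta\fv(W)\|^2+\frac1{2|\cO|}\Big(\int_\Omega W\Big)^2 \]
attains its minimum on $H_0^2(\Omega)$. If $\kappa>\inf\{\|\Delta W\|/\|\partial_\theta W\|:\int_\Omega W=0\}$, the minimum is negative, so a minimizer $W$ has $\partial_\theta W\ne0$. Elliptic regularity gives $W\in H^4(\Omega)$, and hence $\partial_\theta W\in H^2_0(\Omega)$. By the Euler--Lagrange equation,
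\[ w=W(r,\theta-\kappa t),\qquad\bu=0,\qquad p=-|\cO|^{-1}\int_\Omega W \]
solves \eqref{fluid}--\eqref{plate}. This is a non-constant periodic orbit in $\mathfrak A_{\kappa,0}$, for every value of the viscosity.
\end{remark}

\end{document}
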